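\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\begin{document}
\title[The golden ratio and two-sided Birkhoff sums]{The golden ratio and two-sided Birkhoff sums in infinite ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Birkhoff sums of positive integrable functions in infinite ergodic systems, taken over time intervals $[-l_n,r_n]$ which increase by bounded amounts. No choice of intervals and normalizing constants gives a pointwise ergodic theorem: the lower limit is at most $0.683$ times the upper limit. When $l_n-r_n$ does not change sign, the factor can be taken to be $(\sqrt5-1)/2$. This is optimal for each such sequence of intervals which is not within bounded distance of a one-sided or a symmetric one.
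\end{abstract}
\maketitle

\section*{\S0 Introduction}
\subsection*{Absolute normalization}
Throughout, $(X,\mathcal B,m,T)$ is an invertible, conservative, ergodic, measure preserving transformation of a $\sigma$-finite space with $m(X)=\infty$, and $L^1_+$ is the set of integrable $f\ge0$ with $\int f\,dm>0$. Aaronson's theorem \cite[Theorem 2.4.2]{IET} says that, whatever the constants $a_n>0$, the sums $S_n(f):=\sum_{k=0}^{n-1}f\circ T^k$ satisfy
\begin{equation}\tag{$\diamondsuit$}
\begin{aligned}
&\text{either}&&\varliminf_{n\to\infty}S_n(f)/a_n=0\ \text{ a.e. for all } f\in L^1_+,\\
&\text{or}&&\varlimsup_{n\to\infty}S_n(f)/a_n=\infty\ \text{ a.e. for all } f\in L^1_+ .
\end{aligned}
\end{equation}

The symmetric sums $\sum_{|k|<n}f\circ T^k$ can be comparable to a sequence of constants, as Maucourant and Schapira \cite{MS} showed. Aaronson, Kosloff and Weiss \cite[Theorem 2]{AKW} proved that they are never asymptotic to one, and asked how small their oscillation can be. Kosloff \cite{K} then showed that the ratio of the lower to the upper limit is at most $10001/10002$.

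We study these questions for general time intervals. A \emph{window sequence} is a sequence $W=([-l_n,r_n])_n$, where $l_n$ and $r_n$ are nondecreasing sequences of nonnegative integers with bounded increments, and $l_n+r_n\to\infty$. It is \emph{ordered} if $l_n\ge r_n$ for all large $n$, or $l_n\le r_n$ for all large $n$. Write
$$\Sigma_n(f):=\sum_{k=-l_n}^{r_n}f\circ T^k .$$
Given $a_n>0$, there are constants $\uc,\oc\in[0,\infty]$ (see \S1) such that for every $f\in L^1_+$,
$$\varliminf_{n\to\infty}\frac{\Sigma_n(f)}{a_n}=\uc\int f\,dm,\qquad
\varlimsup_{n\to\infty}\frac{\Sigma_n(f)}{a_n}=\oc\int f\,dm\qquad\text{a.e.}$$
Let $\theta(W)$ be the supremum of $\uc/\oc$ over all $T$ and $(a_n)$ with $0<\oc<\infty$. A pointwise ergodic theorem along $W$, for even one $T$, would give $\theta(W)=1$.

Let $\varphi:=(1+\sqrt5)/2$. The main result, theorem 2 in \S2, is that
$$\theta(W)\le1/\varphi=0.6180\ldots\quad\text{for every ordered }W.$$
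The symmetric case of this strengthens the theorems of \cite{AKW} and \cite{K}. In \S3 we construct rank two towers which attain the bound (theorem 3). Together, these give the exact constant:
\begin{equation}\tag{$\star$}
\theta(W)=\frac{\sqrt5-1}2\quad\text{if $W$ is ordered and $l_n$, $r_n$, $|l_n-r_n|$ are unbounded.}
\end{equation}
This applies, for instance, to $[-n,2n]$, to $[-\lfloor\log n\rfloor,n]$ and to $[-n,n+\lfloor\log n\rfloor]$. If $l_n$ or $r_n$ is bounded, then $\theta(W)=0$ by ($\diamondsuit$). The only ordered sequences for which we do not determine $\theta(W)$ are thus those within bounded distance of symmetric ones.

In \S4 we drop the ordering assumption and show that $\theta(W)<0.683$ for every window sequence (theorem 4). So the non-convergence theorem of \cite{AKW} holds for all window sequences, with a uniform gap.

As in \cite{AKW} and \cite{K}, the proofs use Egorov's theorem to pass to a single orbit. We then look at the visits to a set of finite measure beside a long, almost empty stretch of the orbit. The contradiction comes from counting visits just before a gap of nearly maximal relative length.

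\section*{\S1 Preliminaries}
\subsection*{Reductions}
Fix $A\in\mathcal B$ with $0<m(A)<\infty$. We have $\Sigma_n(1_A)\to\infty$ a.e. and $|\Sigma_n(1_A)\circ T-\Sigma_n(1_A)|\le1$. Hence the lower and upper limits of $\Sigma_n(1_A)/a_n$ are invariant, and so constant. Hopf's ratio theorem \cite{EH} says that $S_n(f)/S_n(g)\to\int f\,dm/\int g\,dm$ a.e. for $f\in L^1$ and $g\in L^1_+$. Applied to $T$ and $T^{-1}$, it gives $\Sigma_n(f)/\Sigma_n(1_A)\to\int f\,dm/m(A)$ a.e. This justifies the definition of $\uc$ and $\oc$.

We may alter finitely many windows. We may also insert intermediate intervals between consecutive windows, giving each the normalizing constant of its predecessor. As the increments are bounded, neither operation changes $\uc$ or $\oc$. So in \S\S1, 2 and 4 we assume that
$$l_n+r_n=n\qquad(n\ge0).$$
If $l_n\ge r_n$ for large $n$, then by always extending the left side first we can arrange that $l_n\ge r_n$ for all $n$. Replacing $T$ by $T^{-1}$ interchanges $l_n$ and $r_n$.

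If one side is bounded, then $\Sigma_n(1_A)$ differs by a bounded amount from a one-sided sum, and ($\diamondsuit$) gives $\uc=0$ or $\oc=\infty$. We therefore assume that $l_n,r_n\to\infty$.

\subsection*{Balanced pairs}
Let $1<K<\varphi$ and $10\le h\le H$, with $H$ an integer. Let $Z$ and $Z^*$ be infinite sets of nonnegative integers, both containing $0$, and for real $t$ put
$$F(t):=|Z\cap[0,t]|,\qquad F^*(t):=|Z^*\cap[0,t]|.$$
The \emph{base points} are the first $H$ points of $Z$ and the first $H$ points of $Z^*$, the two sets being regarded as disjoint. At time $n$,
\begin{itemize}
\item a base point $y\in Z$ \emph{sees} the points of $Z\cap[y-l_n,y+r_n]$;
\item a base point $y\in Z^*$ \emph{sees} the points of $Z^*\cap[y-r_n,y+l_n]$.
\end{itemize}
The pair $(Z,Z^*)$ is \emph{$(K,h,H)$-balanced} if the following holds for all $n$ and all real $u\in[h,H]$: when some base point sees at least $u$ points at time $n$, every base point sees at least $u/K+1$ points at time $n$.

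The definition is unchanged on interchanging $Z$ with $Z^*$ and $l_n$ with $r_n$. So each general statement about balanced pairs has a \emph{mirror image}.

\begin{proposition}
Suppose that $\oc<\infty$ and $\oc<K\uc$, where $1<K<\varphi$. Then for every $Q\ge1$ there are $(K,h,Qh)$-balanced pairs with $h$ arbitrarily large.
\end{proposition}

\begin{proof}
Choose $K_0\in(\oc/\uc,K)$, and $\delta>0$ with $24\delta Q<1/K_0-1/K$. After multiplying $(a_n)$ by a constant, Egorov's theorem gives $N_0$ and $B\subset A$ such that $m(A\setminus B)<\delta m(B)$ and
\begin{equation}\label{egorov}
a_n\le\Sigma_n(1_A)\le K_0a_n\quad\text{on }B,\text{ for all }n\ge N_0 .
\end{equation}
For $t\in\mathbb N$, let $\nu(t)$ be the last $n$ with $\max(l_n,r_n)=t$, and let $v_t:=a_{\nu(t)}$. Then $v_t\to\infty$. For $x\in X$ put
$$E:=\{j\in\mathbb Z:T^jx\in A\},\qquad G:=\{j\in\mathbb Z:T^jx\in B\}.$$
If an interval $J$ has length at most $t$, then $G\cap J$ is covered by the window of time $\nu(t)$ placed at its first or its last point (compare \cite[Proposition 1]{AKW}). So for large $t$,
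\begin{equation}\label{short}
|G\cap J|\le K_0v_t\quad\text{whenever $J$ has length at most }t .
\end{equation}
This excludes the second alternative in ($\diamondsuit$) for $T^{-1}$ and $(v_t)$. Hence we can fix $x\in B$ for which there are arbitrarily large $t$ with
\begin{equation}\label{empty}
|E\cap[-t,0]|\le\delta v_t .
\end{equation}
By recurrence and the ratio theorem, we can also require that $G$ is unbounded in both directions and that, for some $C=C(x)$,
\begin{equation}\label{hopf}
|(E\setminus G)\cap J|\le\delta|G\cap J|+C\quad\text{for all bounded intervals }J\ni0 .
\end{equation}

Take a large $t$ satisfying \eqref{empty}, let $j^*:=\max\{j\in G:j\le-t\}$, and set
$$Z:=\{j\ge0:j\in G\},\quad Z^*:=\{j\ge0:j^*-j\in G\},\quad H:=\lfloor v_t/2\rfloor,\quad h:=H/Q .$$
Identify $y\in Z^*$ with $j^*-y\in G$. Let $J$ be the smallest interval containing all base points, extended by $t$ at each end. It contains the windows of all base points at all times $n\le\nu(t)$. By \eqref{short} and \eqref{empty},
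$$|G\cap J|\le2H+2K_0v_t+\delta v_t\le6v_t .$$
A point of $E$ which lies in such a window, but is not seen by its base point, belongs to $[-t,0]$ or to $(E\setminus G)\cap J$. By \eqref{empty} and \eqref{hopf} there are at most $8\delta v_t$ of these when $t$ is large. By \eqref{egorov}, for $N_0\le n\le\nu(t)$ every base point therefore sees between $a_n-8\delta v_t$ and $K_0a_n$ points.

Suppose that some base point sees at least $u\in[h,H]$ points at time $n$. Then $n\ge h-1\ge N_0$. If $n\ge\nu(t)$, every base point sees at least $(1-8\delta)v_t\ge H+1$ points. If $n<\nu(t)$, we use $v_t\le3H\le3Qu$ to find that every base point sees at least
$$u/K_0-24\delta Qu\ge u/K+1$$
points, provided that $t$ is large.
\end{proof}

\subsection*{Levels and gaps}
Fix a $(K,h,H)$-balanced pair. For $u\in[h,H]$, let $n(u)$ be the first time at which some base point sees at least $u$ points, and put
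$$L(u):=l_{n(u)},\qquad R(u):=r_{n(u)} .$$
A \emph{gap} of $Z$ is a pair $(p,p^+)$ of consecutive points of $Z$ with $p>0$. Its \emph{height} is $F(p)$ and its \emph{ratio} is $p^+/p$. Gaps of $Z^*$ are defined in the same way.

\begin{lemma}\label{levels}
Let $2h\le u\le H$, $L=L(u)$ and $R=R(u)$.
\begin{itemize}
\item[(a)] $F(R-1)\ge u/K$ and $F^*(L-1)\ge u/K$.
\item[(b)] If $F(q)\ge u$, then $L,R\le q$, and $R+y\le q$ for every $y\in Z$ with $y<L$.
\item[(c)] $F(L-1)\ge u/K^2$.
\item[(d)] If $F(q)\ge u$, and all gaps of $Z$ with height in $[u/3,u]$ have ratio at most $\G$, then
$$R+L/\G\le q\quad\text{and}\quad\min(L,R)\le\frac{\G}{1+\G}\,q .$$
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) and (b) for all $u\in[h,H]$. Let $n=n(u)$. At time $n$ the origins of $Z$ and $Z^*$ see $F(R)$ and $F^*(L)$ points. Both numbers are at least $u/K+1$, which gives (a).

In (b) we may take $q$ to be the $\lceil u\rceil$-th point of $Z$, which is a base point. At time $n-1$ no base point sees all of $Z\cap[0,q]$. Applying this to $0$ and to $q$ gives $r_{n-1}<q$ and $l_{n-1}<q$, so $L,R\le q$. If $y\in Z$ and $y<L$, then $y$ is a base point and $y\le l_{n-1}$. Hence $y+r_{n-1}<q$, and so $y+R\le q$.

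By (a) and the mirror image of (b), $R(u/K)\le L-1$. Now (a), applied to $u/K$, gives (c).

For (d), let $y$ be the last point of $Z$ below $L$. By (c), $F(y)\ge u/3$, and by (b), $F(y)<u$. So $L\le y^+\le\G y$, and (b) gives the first inequality. The second follows from the first.
\end{proof}

From now on,
$$\e:=1/250,\qquad Q:=20^{127},\qquad H=Qh .$$

\begin{lemma}\label{maxgap}
Let $\mathcal G$ be either the set of gaps of $Z$, or the set of gaps of both $Z$ and $Z^*$. Suppose that every gap in $\mathcal G$ with height in $[20h,H]$ has ratio less than $3/2$. Then there are $\G\in(1,3/2)$ and a gap $(p,p^+)\in\mathcal G$, of height $M\in[20h,H]$, with the following properties.
\begin{itemize}
\item[(a)] All gaps in $\mathcal G$ with height in $[M/20,M]$ have ratio at most $\G$, and $p^+/p\ge\G-\e$. In particular $p^+/\G\ge(1-\e)p$.
\item[(b)] Suppose that $(p,p^+)$ is a gap of $Z$. If $L,R>0$, $F(a)\ge M/20$ and $a+L\le p$, then some base point $y\in Z$ satisfies
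$$[y-L,y+R]\subset[a,\ \G(a+L)+R].$$
\end{itemize}
\end{lemma}

\begin{proof}
Start from the gap of $Z$ of height $H$. From a gap of height $M$ move, if possible, to a gap in $\mathcal G$ with height in $[M/20,M]$ whose ratio is larger by more than $\e$. During the first $126$ moves the height stays at least $20h$, so the ratio stays in $(1,3/2)$. The process therefore stops after fewer than $125$ moves. Take the final gap, and let $\G$ be the largest ratio in $\mathcal G$ at heights in $[M/20,M]$. This gives (a).

For (b), let $y$ be the first point of $Z$ with $y\ge a+L$. Then $y\le p$, and the gap ending at $y$ has height in $[F(a),M]$. So $y\le\G(a+L)$.
\end{proof}

Given a gap of $Z$ of height $M\in[20h,H]$, we write, for $0\le j\le3$,
$$L_j:=L(M/K^j),\qquad R_j:=R(M/K^j).$$
A \emph{$j$-window} is an interval $[y-L_j,y+R_j]$, where $y\in Z$ is a base point. As the pair is balanced,
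\begin{equation}\label{mass}
\text{every $j$-window contains at least $M/K^{j+1}+1$ points of $Z$.}
\end{equation}
Since $3K^3<20$, lemma \ref{levels} applies to each $u=M/K^j$, and its part (d) involves only gaps with height in $[M/20,M]$.

\section*{\S2 The golden ratio bound for ordered windows}

\begin{theorem}
Let $W$ be an ordered window sequence. Then $\uc\le\oc/\varphi$ for every $T$ and all constants $a_n>0$.
\end{theorem}

\begin{proof}
We may assume that $l_n\ge r_n$ for all $n$, so that $L(u)\ge R(u)$ always. If the theorem fails, then $\oc<\infty$ and $\oc<K\uc$ for some $K\in(1,\varphi)$. We have $K^{-1}+K^{-2}>1$. By proposition 1 there is a $(K,h,Qh)$-balanced pair with
\begin{equation}\label{hlarge}
h\,(K^{-1}+K^{-2}-1)>1 .
\end{equation}

\smallskip\noindent\emph{Step 1: halving.} We claim that for $2h\le u\le H$,
\begin{equation}\label{half}
F(q)\ge u\ \Longrightarrow\ F(q/2)\ge u/K .
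\end{equation}
Let $y$ be the last point of $Z$ below $R(u)$. Then $y<L(u)$, so lemma \ref{levels}(b) gives $2y<R(u)+y\le q$. Lemma \ref{levels}(a) gives $F(y)\ge u/K$, which proves \eqref{half}.

\smallskip\noindent\emph{Step 2: an interval with few points.} Let $(p,p^+)$ be any gap of $Z$ of height $M\in[20h,H]$, and put $g:=p^+-p$. By \eqref{half},
\begin{equation}\label{dyadic}
F(p/2^j)\ge M/K^j\qquad(j=1,2,3).
\end{equation}
So the interval $I:=[p/2,p^+]$ contains at most $M(1-K^{-1})+2$ points of $Z$. By \eqref{hlarge} this is less than $MK^{-2}+1$. Since $K^{-3}+K^{-4}>K^{-2}$, it follows from \eqref{mass} that
\begin{itemize}
\item[(i)] $I$ contains no $1$-window;
\item[(ii)] $I$ does not contain a $2$-window and a $3$-window with at most one common point.
\end{itemize}
By \eqref{dyadic} and lemma \ref{levels}(b), $L_1,R_1\le p/2$. Applying (i) to the $1$-window with base point $p$, we obtain
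\begin{equation}\label{gsmall}
g<R_1\le p/2 .
\end{equation}
Thus every such gap has ratio less than $3/2$.

\smallskip\noindent\emph{Step 3: a nearly maximal gap.} Now take the gap and the number $\G$ given by lemma \ref{maxgap}, with $\mathcal G$ the set of gaps of $Z$. We shall contradict (ii). Put $\gamma:=\G-1$ and $\kappa:=\G/(1+\G)$. The remaining inequalities between lengths are homogeneous, so we take $p/2$ as the unit of length. Then
$$p=2,\qquad I=[1,p^+],\qquad g\ge2(\gamma-\e).$$

By \eqref{dyadic} and lemma \ref{levels}(d), $R_1\le\kappa$. So \eqref{gsmall} gives $2\gamma-\kappa<2\e=1/125$. The quantity $2\gamma-\kappa$ increases with $\gamma$, and equals $1/112$ at $\gamma=2/7$. Hence
\begin{equation}\label{gamma}
\gamma<2/7,\qquad\kappa<9/16 .
\end{equation}
In the same way, \eqref{dyadic} and lemma \ref{levels}(d) give
\begin{equation}\label{two}
L_2\le\G(\tfrac12-R_2),\qquad R_2\le\kappa/2 .
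\end{equation}

Let $q:=\min(\frac14,R_2)$. By \eqref{dyadic} and lemma \ref{levels}(a), $F(q)\ge M/K^3$. So $L_3\le q$ and $R_3\le q-L_3/\G$, whence
$$\G L_3+R_3\le q\,(1+\G-\G^{-1}).$$
By lemma \ref{maxgap}(b) there is a $3$-window inside $[1,a]$, where
$$a:=\G+q\,(1+\G-\G^{-1}).$$
It remains to find a $2$-window inside $[a,p^+]$.

\smallskip\noindent\emph{Case 1: $R_2\le g$.} By \eqref{two}, $L_2\le\G(\frac12-q)$. Using \eqref{gamma},
$$a+L_2\le\tfrac32\G+q\,(1-\G^{-1})\le\tfrac32+\tfrac74\gamma<2 .$$
So the $2$-window with base point $p=2$ lies in $[a,p^+]$.

\smallskip\noindent\emph{Case 2: $R_2>g$.} By \eqref{gamma} and \eqref{two}, $2(\gamma-\e)<9/32$, so $\G<1.15$. Also by \eqref{two},
$$L_2+R_2/\G\le\tfrac12\G-R_2(\G-\G^{-1})\le\tfrac12\G-q\,(\G-\G^{-1}).$$
Therefore
$$a+L_2+R_2/\G\le\tfrac32\G+q<1.975<2(1-\e)\le p^+/\G .$$
In particular $a+L_2<p$, and lemma \ref{maxgap}(b) gives a $2$-window inside $[a,p^+]$.

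\smallskip
In both cases (ii) is contradicted.
\end{proof}

\subsection*{Remark on symmetric sums}
In \cite{AKW}, the constants $\uc$ and $\oc$ for the symmetric sums of a boundedly rationally ergodic $T$, normalized by twice its return sequence, are called $\underline\beta(T)$ and $\beta(T)$. As $\beta(T)\ge1$, theorem 2 gives
$$\beta(T)-\underline\beta(T)\ge1-1/\varphi=0.3819\ldots$$
The bound obtained in \cite{K} is $1/5000$.

\section*{\S3 Rank two towers}

The examples in \cite[\S3]{AKW} are rank one towers. Here we stack two towers according to the classical Fibonacci rule, and fit the spacers to the windows.

\begin{theorem}
Let $W$ be a window sequence for which $l_n$, $r_n$ and $|l_n-r_n|$ are unbounded. Then there are $T$ and $a_n>0$ with $\uc=1$ and $\oc=\varphi$.
\end{theorem}

\begin{proof}
Reversing time if necessary, assume that $\sup_n(r_n-l_n)=\infty$.

\smallskip\noindent\emph{The pattern of visits.} We define finite sets $C_k\subset\mathbb Z$ with least element $0$, and write $d_k:=\max C_k$. Let $C_0=C_1:=\{0\}$ and $n_0:=0$. For $k\ge1$, choose $n_k>n_{k-1}$ with
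$$l_{n_k}\ge d_k,\qquad r_{n_k}-l_{n_k}>2d_k,$$
and put
$$D_k:=r_{n_k}-d_{k-1},\qquad C_{k+1}:=C_{k-1}\cup(D_k+C_k).$$
The two parts of $C_{k+1}$ are at distance $g_k:=D_k-d_{k-1}$. By induction $(d_k)$ is nondecreasing, and
\begin{equation}\label{spacing}
D_k>2d_k,\qquad g_k>l_{n_k}\ge d_k,\qquad d_{k+1}=D_k+d_k\ge r_{n_k}.
\end{equation}
It follows that $d_{k+1}>3d_k$, and that $g_j>r_{n_k}$ for all $j>k$. The numbers $f_k:=|C_k|$ satisfy $f_{k+1}=f_k+f_{k-1}$, so $f_{k+1}/f_k\to\varphi$.

\smallskip\noindent\emph{The transformation.} At stage $k\ge1$ there are two towers of intervals:
\begin{itemize}
\item $\tau_k$, with levels numbered $0,\dots,d_k$ and width $\varphi^{-k}$;
\item $\tau_k'$, with levels numbered $0,\dots,d_{k-1}$ and width $\varphi^{-k-1}$.
\end{itemize}
At stage $1$ these are two intervals partitioning $A:=[0,1)$. To pass to stage $k+1$, cut $\tau_k$ into columns of widths $\varphi^{-k-1}$ and $\varphi^{-k-2}$. The second column is $\tau'_{k+1}$. To form $\tau_{k+1}$, put $g_k-1$ new spacer intervals above $\tau_k'$, and the first column above these.

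Let $X$ be the union of all the towers, let $m$ be Lebesgue measure, and let $T$ move each point up one level. The widths tend to $0$, so $T$ is defined a.e., invertible and measure preserving. Since $g_k>d_k$ and $d_{k+1}>3d_k$,
$$m(X)=1+\sum_{k\ge1}(g_k-1)\varphi^{-k-1}=\infty .$$
The levels of $\tau_k$ and $\tau'_k$ which lie in $A$ are those numbered by $C_k$ and $C_{k-1}$ respectively.

To check ergodicity, let $Y$ be invariant with $m(Y)>0$. Then $X\setminus Y$ has the same density $\delta_k$ in every level of $\tau_k$. The levels of $\tau_k'$ are levels of $\tau_{k+1}$, so its density in them is $\delta_{k+1}$. The cutting of $\tau_k$ gives
$$\delta_k=\varphi^{-1}\delta_{k+1}+\varphi^{-2}\delta_{k+2},$$
whence $\delta_{k+1}\le\varphi\min(\delta_k,\delta_{k+1})$. This minimum tends to $0$ by Lebesgue's density theorem. So $\delta_k\to0$ and $A\subset Y$ mod $0$. Almost every orbit meets $A$, so $Y=X$ mod $0$. Being invertible and ergodic on a nonatomic space, $T$ is conservative.

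\smallskip\noindent\emph{The sums.} We claim that for $k\ge2$,
\begin{equation}\label{exact}
\Sigma_{n_k}(1_A)=f_k\quad\text{a.e. on }A .
\end{equation}
The passages of an orbit through the towers of stage $k+1$ divide its visits to $A$ into translates of $C_{k+1}$ and of $C_k$. Consecutive translates are at distance $g_j$ for some $j>k$, and this exceeds both $l_{n_k}$ and $r_{n_k}$. So the window $[y-l_{n_k},y+r_{n_k}]$ of a visit $y$ meets only the translate containing $y$. There are three possibilities, in each of which we use \eqref{spacing}.
\begin{itemize}
\item If the translate is a copy of $C_k$, the window contains all of it.
\item If $y\in D_k+C_k\subset C_{k+1}$, the window contains $D_k+C_k$. It misses $C_{k-1}$, because $g_k>l_{n_k}$.
\item If $y\in C_{k-1}\subset C_{k+1}$, the window contains $C_{k-1}$, and its right end lies in $D_k+[d_{k-1},2d_{k-1}]$. Now $C_k=C_{k-2}\cup(D_{k-1}+C_{k-1})$ and $D_{k-1}>2d_{k-1}$. So the window meets $D_k+C_k$ exactly in $D_k+C_{k-2}$.
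\end{itemize}
The counts are $f_k$, $f_k$ and $f_{k-1}+f_{k-2}=f_k$. This proves \eqref{exact}.

Set $a_n:=f_k$ for $n_k\le n<n_{k+1}$. For these $n$, monotonicity gives $f_k\le\Sigma_n(1_A)\le f_{k+1}$ a.e. on $A$. The lower bound is attained at $n=n_k$. The upper bound is attained, up to a bounded error, at $n=n_{k+1}-1$. Hence $\uc=1$ and $\oc=\varphi$.
\end{proof}

\subsection*{Remarks}\

1. Theorems 2 and 3 prove ($\star$), and show that the supremum there is attained.

2. By \eqref{exact} and the ratio theorem, $\Sigma_{n_k}(f)/f_k\to\int f\,dm$ a.e. for all $f\in L^1$. So the assumption of bounded increments cannot be omitted from theorems 2 and 4.

\section*{\S4 Arbitrary window sequences}

Without the ordering assumption, the proof of \eqref{half} is not available. We use the gaps of both $Z$ and $Z^*$ instead. Let $\psi=1.4655\ldots$ be the real root of $\psi^3=\psi^2+1$, so that $1/\psi=0.6823\ldots$

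\begin{theorem}
Let $W$ be any window sequence. Then $\uc\le\oc/\psi$ for every $T$ and all constants $a_n>0$. In particular, for $f\in L^1_+$, the sequence $\Sigma_n(f)/a_n$ converges to a finite positive limit almost nowhere.
\end{theorem}

\begin{proof}
Otherwise proposition 1 gives a $(K,h,Qh)$-balanced pair with $1<K<\psi$. For such $K$ we have $1-K^{-1}<K^{-3}$.

\smallskip\noindent\emph{Step 1: an interval with few points.} Let $(p,p^+)$ be any gap of $Z$ of height $M\in[20h,H]$, and put $g:=p^+-p$. By lemma \ref{levels}(a), the interval $I:=[R_0,p^+]$ contains at most $M(1-K^{-1})+1$ points of $Z$. So by \eqref{mass},
\begin{equation}\label{notwo}
I\text{ contains no $2$-window.}
\end{equation}
Let $s:=\min(L_0,R_0)$, and let $w$ be the last point of $Z$ below $s$. By lemma \ref{levels}(b),
\begin{equation}\label{w}
w\le p-R_0,
\end{equation}
and as $w<R_0$ we have $w<p/2$. By parts (a) and (c) of that lemma, $F(w)\ge M/K^2$. So $L_2,R_2\le w$. Applying \eqref{notwo} to the $2$-window with base point $p$ gives
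\begin{equation}\label{gtwo}
g<R_2\le w<p/2 .
\end{equation}
By this and its mirror image, all gaps of $Z$ and $Z^*$ with height in $[20h,H]$ have ratio less than $3/2$.

Now take the gap and the number $\G$ given by lemma \ref{maxgap}, with $\mathcal G$ the set of gaps of both $Z$ and $Z^*$. Passing to the mirror image if necessary, assume that it is a gap of $Z$. Put $\kappa:=\G/(1+\G)<3/5$. The gap starting at $w$ has height in $[M/20,M]$, so
\begin{equation}\label{sw}
s\le\G w .
\end{equation}

\smallskip\noindent\emph{Step 2: the interval is not too short.} We claim that $F^*(4L_0)\ge M$. Suppose not. As $F^*(L_0)\ge M/K$, the bound on ratios gives a base point $y\in Z^*\cap[2L_0,3L_0]$. By lemma \ref{levels}(a) and the mirror image of (b), $L_1,R_1<L_0$. At time $n(M/K)$ the point $y$ therefore sees at least $M/K^2$ points, all in $(L_0,4L_0)$. This gives $F^*(4L_0)\ge M(K^{-1}+K^{-2})>M$, a contradiction.

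By the claim and the mirror image of lemma \ref{levels}(b), $R_0\le4L_0$. With \eqref{sw} and \eqref{w}, this gives $R_0\le4s\le6w\le6(p-R_0)$. Thus
\begin{equation}\label{long}
p-R_0\ge p/7 .
\end{equation}

\smallskip\noindent\emph{Step 3: a $2$-window fits.} By lemma \ref{levels}(d), $s\le\kappa p$. One of $F(s)$, $F^*(s)$ is at least $M/K$. So lemma \ref{levels}(d) or its mirror image gives
$$s_1:=\min(L_1,R_1)\le\kappa s .$$
Likewise one of $F(s_1)$, $F^*(s_1)$ is at least $M/K^2$. Hence $L_2,R_2\le s_1$, and either $L_2+R_2/\G\le s_1$ or $R_2+L_2/\G\le s_1$. In both cases, by \eqref{sw},
$$L_2+R_2/\G\le(1+\G^{-1}-\G^{-2})\,s_1\le\Big(\G-\frac1{1+\G}\Big)w .$$
By \eqref{gtwo}, $g<s_1\le\kappa^2p<0.36\,p$. So $\G<1.36+\e=1.364$, and the coefficient of $w$ above is less than $0.95$. Using \eqref{w} and \eqref{long},
$$R_0+L_2+R_2/\G\le p-\frac{p-R_0}{20}\le\Big(1-\frac1{140}\Big)p<(1-\e)p\le p^+/\G .$$
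Lemma \ref{maxgap}(b), with $a=R_0$, now gives a $2$-window inside $I$. This contradicts \eqref{notwo}.
\end{proof}

\subsection*{Questions}\

1. Theorems 3 and 4 place $\sup_W\theta(W)$ between $1/\varphi=0.618\ldots$ and $1/\psi=0.682\ldots$ We have not been able to prove the bound $1/\varphi$ when $l_n-r_n$ changes sign infinitely often. Does it hold for every window sequence?

2. The construction in \S3 needs $|l_n-r_n|$ to be unbounded, and we do not claim that $1/\varphi$ is optimal for symmetric windows. What is the value of $\theta$ for these? The related problem of the least possible value of $\beta(T)-\underline\beta(T)$, raised in \cite{AKW} and \cite{K}, is also not settled here.

\end{document}
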